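\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bb}{\mathfrak b}
\newcommand{\vt}{\vartheta}
\newcommand{\one}{\mathbf 1_L}
\newcommand{\bg}{\bar\gamma}
\newcommand{\dbg}{\dot{\bar\gamma}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmi}{Theorem}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Serre's theorem fails in subriemannian geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Serre, any two points of a complete, non-contractible Riemannian manifold are joined by infinitely many geodesics. Subriemannian versions are known under assumptions on the singular curves. We show that the general statement is false, even if abnormal geodesics are counted along with normal ones. We construct a complete smooth structure of corank one on $S^2\times\R^4$ and two points joined by exactly one geodesic, although the space of horizontal paths between them has nonzero homology in every degree. As an application, we show that the Minimax principle and the Deformation Lemma can fail on compact subriemannian manifolds.
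\end{abstract}

\maketitle

\section{Introduction}

\subsection{Horizontal path spaces and geodesics}
Let $M$ be a connected manifold with a smooth bracket-generating distribution $\Delta$ of constant rank and a smooth inner product on $\Delta$. Fix $x\in M$ and let $\Omega$ be the space of horizontal $W^{1,2}$ paths on $[0,1]$ issuing from $x$. We write
\[
F(\gamma)=\gamma(1),\qquad \Omega(y)=F^{-1}(y),\qquad J(\gamma)=\frac12\int_0^1|\dot\gamma|^2dt .
\]
Critical points of $F$ are called \emph{singular curves}. A \emph{normal geodesic} is a curve such that $p\,d_\gamma F=d_\gamma J$ for some covector $p$. It has constant speed and it is locally minimizing, meaning that every time has a neighborhood on which it minimizes length. An \emph{abnormal geodesic} is a singular curve with these two properties. By a \emph{geodesic} we mean a normal or an abnormal geodesic. Every length minimizer of constant speed is a geodesic \cite{ABB}.

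Serre \cite{Serre} proved that two points of a complete, non-contractible Riemannian manifold are always joined by infinitely many geodesics. These are forced by the homology of the path space. The horizontal path space has the same homotopy type as the ordinary one \cite{BL}, but it can be singular, and the known extensions of Serre's theorem restrict its singularities.

\begin{thmi}[\cite{BL,ABL}]
Let $M$ be compact. If $y$ is a regular value of $F$, or if all singular curves are soft, then $\Omega(y)$ contains infinitely many normal geodesics.
\end{thmi}

Here \emph{soft} means of corank one, strictly abnormal and not Goh. Agrachev, Boarotto and Lerario \cite{ABL} showed that such curves are \emph{homotopically invisible}: they do not affect the topology of the sublevel sets of $J$. This covers generic structures of rank at least three \cite{CJT}. For general structures, $F$ may have no regular value at all \cite{LRT}.

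\subsection{Two points joined by a single geodesic}
Some singular curves are visible, since a minimizer can be strictly abnormal \cite{Mo}. A general Morse theory must therefore count abnormal geodesics. The question is whether this is enough: does the topology of $\Omega(y)$ always force geodesics of one kind or the other? Our main result is that it need not force any, apart from the minimizer.

\begin{thm}[Failure of Serre's theorem]\label{thm:main}
There are a complete smooth subriemannian structure of corank one on $M=S^2\times\R^4$ and points $x,y\in M$ such that:
\begin{enumerate}
\item $H_k(\Omega(y);\mathbb Z)\ne0$ for every $k\ge0$;
\item $\Omega(y)$ contains exactly one geodesic, the length minimizer, which is strictly abnormal.
\end{enumerate}
\end{thm}

The idea is the following. On a convex surface, a curve through a conical point can be a saddle point of the length without being locally minimizing. We reproduce a mild form of this inside a smooth structure. The distribution is $\ker(dz-f\beta)$, where $f\geq0$ is smooth and its zero set $K$ is a submanifold of class $C^1$ but not $C^2$. All curves in $K$ are singular. We arrange that every long solution of the geodesic equation of $K$ with the given endpoints crosses the non-smooth locus, and fails to minimize there.

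The main work is to show that no normal geodesic, of any length and with any multiplier, takes the place of these curves. To leave $K$ and return to $z=0$, a curve must move backwards with respect to $\beta$. We prove that this costs more than can be gained.

\subsection{The calculus of variations on compact manifolds}
For structures with soft singular curves, \cite{ABL} proves a Minimax principle: every positive minimax value of $J$ is approximated by energies of normal geodesics. Without that assumption, a minimax value can be far from the energy of every geodesic.

\begin{thm}[Failure of the Minimax principle]\label{thm:minmax}
For every $N\ge2$ there are a subriemannian structure of corank one on $S^2\times T^4$, points $x\neq y$, a torus $X$ and a continuous map $\Phi:X\to\Omega(y)$ with the following property. If
\[
c=\inf_{\Psi\sim\Phi}\ \max_X\,J\circ\Psi ,
\]
then $c>0$ and no geodesic in $\Omega(y)$ has energy in $[c/N,Nc]$.
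\end{thm}

In particular the Deformation Lemma of \cite{ABL} does not extend to all compact manifolds, even if both kinds of geodesics are excluded from the energy interval.

\begin{remark}
The manifold in Theorem \ref{thm:main} is not compact and the structure is not analytic. We do not decide Serre's theorem for compact manifolds or for analytic structures. Also, our geodesics are the locally minimizing \emph{critical points} of $(F,J)$. A curve glued from arcs with incompatible multipliers (compare \cite{MR}) can be locally minimizing and yet be a regular point of $(F,J)$. We do not count such curves.
\end{remark}

\begin{remark}
Constraints of the form $dz=P^2dy$, and the comparison between backward motion and deviation from $\{P=0\}$, go back to Liu and Sussmann \cite{LS}. Chitour, Jean, Monti, Rifford, Sacchelli, Sigalotti and Socionovo \cite{CJ} used a singular set $\{P=0\}$ to produce a non-smooth minimizer. See also \cite{CLN}, where a calibration is cut off at a scale depending on the competitor. Those arguments concern minimizers, while ours must exclude all critical points. The absence of \emph{normal} geodesics between two points is not new in itself: the exponential map need not be onto \cite[Section 5.4]{FR}. For the effect of conical points on the existence of geodesics see \cite{Gr}.
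\end{remark}

\subsection{Structure of the paper}
Section \ref{sec:prel} constructs the example. Section \ref{sec:almost} describes curves that nearly solve the geodesic equation of the base. Section \ref{sec:normal} contains the main estimate, which confines normal geodesics to $K$. Section \ref{sec:K} classifies the geodesics in $K$. The two theorems are deduced in Section \ref{sec:appl}.

\section{Preliminaries}\label{sec:prel}

\subsection{The base}
Let $B=\R\times S^2$, with coordinate $s$ on $\R$, latitude $q$ and longitude $\vt$. Put
\[
g_B=ds^2+w(s)^2(dq^2+\cos^2q\,d\vt^2),\qquad w(s)=3-2^{1-(2s-1)^2}.
\]
Then $1\le w<3$, $w(\frac12)=1$, $w(0)=2$, and $(s-\frac12)w'>0$ for $s\ne\frac12$. Define
\[
\alpha(\nu)=\int_{s_0}^0\frac{\nu\,ds}{w\sqrt{w^2-\nu^2}},\qquad
\Theta(\nu)=\int_{s_0}^{1/2}\frac{\nu\,ds}{w\sqrt{w^2-\nu^2}},
\]
where $s_0<-1$ is fixed by $\alpha(1)=3\pi/4$. These are the angles swept by a geodesic with Clairaut constant $\nu$, and they increase strictly with $\nu$. Since $w\geq2$ for $s\le0$,
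\[
\tfrac{\sqrt3}2\cdot\tfrac{3\pi}4\nu\le\alpha(\nu)\le\tfrac{3\pi}4\nu,\qquad
0\le\Theta(\nu)-\alpha(\nu)\le\frac{\nu}{2\sqrt{1-\nu^2}} .
\]
In particular
\be\label{eq:angles}
\Theta(0.5)<\tfrac\pi2<\alpha(0.8),\qquad \Theta(0.9)<\tfrac{3\pi}2 .
\ee
Let $\bar x=(s_0,0,0)$ and $\bar y=(\frac12,0,\frac\pi2)$. We call $\{|q|\le2\pi/5\}$ the \emph{band}.

\subsection{The subriemannian structure}
There are two small parameters, $\sigma$ and $\delta$, chosen in this order. Let
\[
L=\{|s|\le\sigma,\ |q|\le\sigma\},\qquad \Sigma=\{s=q=0\}.
\]
Let $\chi=\chi_0(s)\chi_0(q)$, where $\chi_0:\R\to[0,1]$ is smooth, supported in $(-\sigma,\sigma)$ and equal to $1$ on $[-\sigma/2,\sigma/2]$. Define on $B$
\[
Q=\chi q,\quad \zeta=Q+i(\chi s^{14}+1-\chi),\quad R=|\zeta|,\quad \eta=\delta\chi s^8,\quad \kappa=\chi s^4 .
\]
The function $R$ vanishes exactly on the circle $\Sigma$. For $u\in\C$ set
\[
f=|\zeta u-\eta Q^2|^2+\big(|u|^2-\eta Q\re u\big)^2 .
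\]
This is a smooth function on $B\times\C$, equal to $|u|^2+|u|^4$ over $B\setminus L$.

Let $\beta=\beta_0(q)\,d\vt$ be a smooth one-form on $S^2$, with $\beta_0=1$ in the band, $\beta_0=\cos^2q$ near the poles, and $\beta_0>0$ in between. Let $h\in C_c^\infty(\C)$ equal $\im u$ on the unit disk. Put
\[
g=g_B+\delta^2|du|^2+\delta^2\kappa\,h(u)\,\bb,\qquad \bb=19\,d\vt^2-ds^2 .
\]
For small $\delta$ this is a complete Riemannian metric on $B\times\C$. Our manifold is
\[
M=B\times\C\times\R_z,\qquad \Delta=\ker(dz-f\beta),
\]
with the metric lifted from $g$. It is complete, because $g$ is complete and $f\beta$ is locally bounded. The two points are $x=(\bar x,0,0)$ and $y=(\bar y,0,0)$.

If $V,V'$ are commuting vector fields on $B\times\C$, the bracket of their horizontal lifts is $d(f\beta)(V,V')\partial_z$. Further brackets differentiate this coefficient. So $\Delta$ is bracket-generating as soon as $d(f\beta)$ vanishes nowhere to infinite order. This holds because $f$ is a polynomial in $u$ with leading term $|u|^4$, and $\beta$ vanishes at most to first order.

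\subsection{Notation}
We write $A\lesssim A'$ or $A=O(A')$ if $|A|\le CA'$, where $C$ is independent of $\delta$ and of the curve under consideration. In particular $C$ does not depend on the length of the curve or on its multiplier. We write $A\approx A'$ if $|A-A'|$ can be made uniformly as small as we like by choosing first $\sigma$ and then $\delta$.

Geodesics are from now on parametrized by arclength on $[0,T]$. The projection of $\gamma$ to $B$ is $\bg$, and $|\dbg|$ is its $g_B$-speed. The indicator of the set of times at which $\bg\in L$ is $\one$, and $T_L=\int\one\,dt$. The Euclidean product on $\C$ is $\la\cdot,\cdot\ra$.

\subsection{The zero set of $f$}
Let $\varphi=\eta Q^2/\zeta$, extended by $0$ on $\Sigma$, and put
\[
\xi=u-\varphi,\qquad \tau=2\varphi-\eta Q,\qquad D=R+|\xi| .
\]
Since $|\varphi|^2=\eta Q\re\varphi$, we have
\be\label{eq:f}
f=R^2|\xi|^2+\big(|\xi|^2+\la\tau,\xi\ra\big)^2 .
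\ee
Hence $K=\{f=0\}$ is the graph of $\varphi$. Both $\varphi$ and $\tau$ vanish outside $L$.

\begin{lemma}\label{lem:phi}
On $L$ we have $s^{14}\le R<2$, $R\ge1-\chi$, $|q|\lesssim R$ and $|\zeta_s|\lesssim|s|^{13}$. For $v\in\{\varphi,\tau\}$,
\begin{gather*}
|v|\lesssim\delta R,\qquad |v_q|\lesssim\delta R^{4/7},\qquad |v_s|\lesssim\delta|s|^7|q|,\\
|v_{qq}|\lesssim\delta R^{-3/7},\qquad |v_{sq}|\lesssim\delta,\qquad |v_{ss}|\lesssim\delta|q| .
\end{gather*}
Moreover $|\varphi_q|\lesssim\delta|q|R^{-3/7}$.
\end{lemma}

\begin{proof}
The first assertions follow from the definitions. Where $\chi\ne1$ we have $R\gtrsim1$, and $\varphi=\delta s^8q^2\chi^3/\zeta$ gives the bounds. Where $\chi=1$ we have $\varphi=\delta s^8\varphi_1(q,s^{14})$, with $\varphi_1(q,\rho)=q^2/(q+i\rho)$. Here $|\varphi_1|\le|q|$, the first derivatives of $\varphi_1$ are $O(|q|/R)$, its second derivatives are $O(1/R)$, and $\partial_\rho^2\varphi_1=O(|q|/R^2)$. Apply the chain rule and $|s|\le R^{1/14}$.
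\end{proof}

It follows that $f$ is comparable to $|\xi|^2D^2$, and that $\varphi$ is $C^1$. The metric induced on $K\simeq B$ is
\be\label{eq:ghat}
\hat g=g_B+\delta^2|d\varphi|^2+\delta^2\kappa\,(\im\varphi)\,\bb .
\ee
Since $|\nabla\varphi||\nabla^2\varphi|\lesssim R^{1/7}$, this metric is $C^1$, and $\hat g-g_B=O(\delta^2)$ in the $C^1$ norm.

\section{Almost geodesics of the base}\label{sec:almost}

The following notion will apply both to normal geodesics and to geodesics of $\hat g$.

\begin{defi}\label{def:almost}
Let $\bg$ be a $C^1$ curve from $\bar x$ to $\bar y$ with $|\dbg|\le2$, and put $e=1-|\dbg|^2$. We call $\bg$ an \emph{almost geodesic} if $T_L\lesssim1$ and there are absolutely continuous functions $p_s$ and $p_q$, the second defined while $\bg$ is in the band, such that
\begin{gather}
|p_s-\dot s|+|p_q-w^2\dot q|\lesssim\delta\one,\notag\\
\dot p_s=\frac{w'}w(|\dbg|^2-\dot s^2)+\varepsilon_s,\qquad
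\dot p_q=-w^2\sin q\cos q\,\dot\vt^2+\varepsilon_q ,\label{eq:almost}
\end{gather}
where $\varepsilon_s,\varepsilon_q$ vanish outside $L$ and
\[
\int\big(|e|+|\varepsilon_s|+(p_q^2+q^2)|\varepsilon_q|\big)dt\lesssim\delta .
\]
\end{defi}

\begin{lemma}\label{lem:shape}
Let $\bg$ be an almost geodesic that meets $L$. There is $\nu\in[\frac12,1]$ such that:
\begin{itemize}
\item[(a)] $\bg$ crosses the slab $|s|\le\sigma$ exactly once, and at all times $t$ in the slab
\[
\dot s\approx\sqrt{1-\nu^2/4},\qquad \int_0^t\nu w^{-2}dt\approx\alpha(\nu);
\]
\item[(b)] if $\nu\le0.9$, then $\dot s>0$ throughout and $\int_0^T\nu w^{-2}dt\approx\Theta(\nu)$;
\item[(c)] at all times $q\approx0$ and $w^4\dot\vt^2+w^2e\approx\nu^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $I=w^2(1-p_s^2)$. By \eqref{eq:almost}, $|\dot I|\lesssim|e|+|\varepsilon_s|+\delta\one$. At $\bar y$ we have $w=1$ and $p_s=\dot s$. There $I=|\dbg|^2-\dot s^2+e\le1$. Thus
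\[
I=I(T)+O(\delta),\qquad I(T)\le1 .
\]
Also $w^2(|\dbg|^2-\dot s^2)=I-w^2e+O(\delta)$ is nonnegative. Averaging over $[0,1]$ gives $I(T)\ge-O(\delta)$. So $I=\nu^2+O(\delta)$ for some $\nu\in[0,1]$.

For $s\le\frac14$ we have $w>1.3$, so $p_s$ and $\dot s$ are bounded away from zero. They keep their sign as long as $s\le\frac14$. The curve ends at $s=\frac12$, so this sign is positive, and the region $s\le\frac14$ is never re-entered. There $\dot s=\sqrt{1-\nu^2/w^2}+O(\delta)$, which gives (a). If $\nu\le0.9$ the same formula holds throughout, which gives (b).

The projection of $\bg$ to the unit sphere has speed $\nu w^{-2}+O(\sqrt\delta+\sqrt{|e|})$, and its total length is at least $\pi/2$. By (b) and \eqref{eq:angles}, $\nu\ge\frac12$. Up to the end of the slab its length is $\approx\alpha(\nu)\le3\pi/4$. Leaving the band and returning to $|q|\le\sigma$ requires length $4\pi/5-\sigma$. So $\bg$ stays in the band until it meets $L$.

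In the band put $S_1=\sin q$ and $S_2=p_q\cos q/\sqrt I$. We have
\be\label{eq:partition}
w^4\cos^2q\,\dot\vt^2=I-p_q^2-w^2e+O(\delta\one).
\ee
Inserting this in \eqref{eq:almost} gives
\[
\dot S_1=\frac{\sqrt I}{w^2}S_2+O(\delta\one),\qquad
\dot S_2=-\frac{\sqrt I}{w^2}S_1+O(|e|+|\dot I|+\delta\one+|\varepsilon_q|).
\]
At the first time in $L$ we therefore have $0\approx S_1\approx S_2(0)\sin\alpha(\nu)$. As $\alpha(\nu)\in[0.3\pi,0.75\pi]$, it follows that $S_2(0)\approx0$.

Let $\Lambda=S_1^2+S_2^2$. Since $\Lambda\lesssim p_q^2+q^2\lesssim1$,
\[
\Big|\frac d{dt}\Lambda^2\Big|\lesssim|e|+|\dot I|+\delta\one+(p_q^2+q^2)|\varepsilon_q| .
\]
The integral of the right side is $O(\delta)$. Hence $\Lambda\approx0$ as long as $\bg$ is in the band, and so $\bg$ never leaves it. Now (c) follows from \eqref{eq:partition}. (The factor $\cos^2 q\approx 1$ can be dropped because $\dot\vt$ is bounded.)
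\end{proof}

\section{Normal geodesics: confinement}\label{sec:normal}

This section is devoted to the following statement, whose proof is completed in Section \ref{sec:proof}.

\begin{prop}\label{prop:normal}
Every normal geodesic from $x$ to $y$ is contained in $K\times\{0\}$.
\end{prop}

Fix such a geodesic $\gamma$. There is a constant $\lambda\in\R$ such that its projection to $B\times\C$ solves the Euler--Lagrange equations of $\frac12g(\dot\gamma,\dot\gamma)+\lambda f\beta(\dot\gamma)$. Write $f_s,f_q$ for the derivatives at fixed $u$; they vanish outside $L$. The equations are
\begin{align}
\delta^2\ddot u&=\lambda\beta(\dot\gamma)\nabla_uf+\tfrac12\delta^2\kappa\,\bb(\dot\gamma)\nabla h,\label{eq:u}\\
\tfrac d{dt}(g_{ss}\dot s)&=\tfrac{w'}w(|\dbg|^2-\dot s^2)+\lambda\beta(\dot\gamma)f_s+O(\delta^2\one),\label{eq:s}\\
\tfrac d{dt}(w^2\dot q)&=-w^2\sin q\cos q\,\dot\vt^2+\lambda\dot\vt f_q+O(\delta^2\one),\label{eq:q}\\
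g_{\vt\vt}\dot\vt&=\mu-\lambda f\beta_0,\qquad \mu\text{ constant},\label{eq:mu}
\end{align}
where \eqref{eq:q} is written in the band. Moreover $\dot z=f\beta(\dot\gamma)$, and $z$ and $\xi$ vanish at both ends. Unit speed gives
\[
|\dbg|\le2,\qquad |\dot u|\lesssim1/\delta,\qquad |e|\lesssim\delta^2(|\dot\xi|^2+\one).
\]

\subsection{Adapted vector fields}
The multiplier $\lambda$ can be arbitrarily large. To eliminate it, we test the equations against vector fields that dilate or preserve $f$. Put $m=\la\tau,\xi\ra/|\xi|$, so that $|m|\lesssim\delta R$. By \eqref{eq:f},
\be\label{eq:theta}
\theta:=\frac{\la\xi,\nabla_uf\ra}f=2+\frac{2|\xi|(|\xi|+m)}{R^2+(|\xi|+m)^2}.
\ee
Thus $\theta\ge2-O(\delta)$ and $|\theta-2|\lesssim|\xi|/D$. For $j\in\{s,q\}$ define
\[
Y=\frac\xi\theta,\qquad
a_j=\varphi_j-2\,\frac{\la\zeta,\zeta_j\ra+(|\xi|+m)\la\tau_j,\xi/|\xi|\ra}{R^2+(|\xi|+m)^2}\,Y .
\]
Differentiating \eqref{eq:f} gives
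\be\label{eq:sym}
\la Y,\nabla_uf\ra=f,\qquad \la a_j,\nabla_uf\ra=-f_j .
\ee
Write $a_j=\varphi_j+\mathbf C(\zeta_j,\tau_j)$, where $\mathbf C$ is a linear map. We regard $Y$ and $\mathbf C$ as functions of $(\zeta,\tau,\xi)$.

\begin{lemma}\label{lem:fields}
The matrix $\partial_\xi Y$ is bounded, its symmetric part is at least $\frac1{10}$, and
\[
|Y|\lesssim|\xi|,\quad |\partial_{\zeta,\tau}Y|+|\mathbf C|\lesssim\frac{|\xi|}D,\quad
|\partial_\xi\mathbf C|\lesssim\frac1D,\quad |\partial_{\zeta,\tau}\mathbf C|\lesssim\frac{|\xi|}{D^2}.
\]
\end{lemma}

\begin{proof}
All denominators are comparable to $D^2$. Hence $Y/|\xi|$ and $\mathbf C/|\xi|$ are smooth functions of $(\zeta,\tau,|\xi|)\neq0$ and of $\xi/|\xi|$. They are homogeneous in $(\zeta,\tau,|\xi|)$, of degrees $0$ and $-1$ respectively. This gives the upper bounds.

For $\tau=0$ the matrix $\partial_\xi Y$ is symmetric, with eigenvalues
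\[
\frac{R^2+|\xi|^2}{2R^2+4|\xi|^2}\ge\frac14,\qquad
\frac{2R^4+2R^2|\xi|^2+4|\xi|^4}{(2R^2+4|\xi|^2)^2}\ge\frac18 .
\]
The lower bound follows by homogeneity and continuity, since $|\tau|\lesssim\delta R$.
\end{proof}

\subsection{Pointwise bounds}
The scale of the problem is $r=\min\{1,|\lambda|^{-1/4}\}$. Define
\[
\psi(q)=r\arctan(q/r),\qquad n=\big(\chi\psi'(q)\dot q^2+r\one\big)^{1/2}.
\]
Evaluating \eqref{eq:mu} at $x$ shows $|\mu|\lesssim1$. So $|\lambda|f\lesssim1$ in the band. Since $|\nabla f|\lesssim|\xi|D^2$, we get in the band
\be\label{eq:apriori}
|\lambda|f\lesssim1,\qquad |\lambda||\nabla f|\lesssim r^{-2},\qquad |\xi|D\lesssim r^2\ \text{ if }r<1 .
\ee
On $L$ it follows that
\be\label{eq:n}
\frac{|\xi|}D\lesssim\min\Big\{1,\frac rR\Big\},\qquad
\min\Big\{1,\frac rR\Big\}\big(|\dot q|+\sqrt R\big)\lesssim n .
\ee
For the second bound, use $|q|\le2R$ if $\chi\ge\frac12$, and $R\ge\frac12$ otherwise.

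By Lemma \ref{lem:phi}, on $L$ we have $|\dot\zeta|\lesssim|\dot q|+\sqrt R$ and $|\dot\varphi|+|\dot\tau|\lesssim\sqrt R|\dot q|+|q|$. In particular $|\dot u|\lesssim|\dot\xi|+\sqrt R$. Lemma \ref{lem:fields} and \eqref{eq:n} now give, almost everywhere,
\be\label{eq:Ydot}
\dot Y=\partial_\xi Y\,\dot\xi+O(n),\qquad |\dot{\mathbf C}|\lesssim(|\dot\xi|+n)/R .
\ee
Consequently, on $L$ and away from $\Sigma$,
\begin{gather*}
|a_q|\lesssim1,\qquad |\dot a_q|\lesssim(\sqrt R+|\dot\xi|+n)/R,\\
|a_s|\lesssim|s|^7,\qquad |\dot a_s|\lesssim1+(|\dot\xi|+n)(1+|s|^{13}/R).
\end{gather*}
We multiply by $|\dot u|$. In the second line we use $|s|^{13}/R\le1/|s|$ and $|s|^{13}/\sqrt R\le1$. The result is
\be\label{eq:adot}
|\dot u||\dot a_j|\lesssim1+\frac{|\dot\xi|^2+n^2}R,\qquad
|\dot u||\dot a_s|\lesssim1+\frac{|\dot\xi|^2+n^2}{|s|}.
\ee

For a Lipschitz function $\omega(t)\in[0,1]$ consider the momenta
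\[
P_s^\omega=g_{ss}\dot s+\delta^2\omega\la\dot u,a_s\ra,\qquad
P_q^\omega=w^2\dot q+\delta^2\omega\la\dot u,a_q\ra .
\]
By \eqref{eq:u}--\eqref{eq:q} and \eqref{eq:sym}, they satisfy \eqref{eq:almost} with errors that vanish outside $L$ and are given on $L$ by
\be\label{eq:eps}
\varepsilon_j=(1-\omega)\lambda\dot\vt f_j+\delta^2\Big\la\dot u,\frac d{dt}(\omega a_j)\Big\ra+O(\delta^2).
\ee
When $\omega\equiv1$ we write $P_j$; these are used only away from $\Sigma$. Finally, fix a smooth function $\omega_*:\R\to[0,1]$, equal to $0$ on $(-\infty,2]$ and to $1$ on $[3,\infty)$. Put $\omega_0=\omega_*(R/r)$. Note that $\omega_0\equiv0$ if $r=1$.

\subsection{A first estimate}

\begin{lemma}\label{lem:first}
We have $\int(|\dot\xi|^2+n^2)dt\lesssim r$, and $\bg$ is an almost geodesic. If $\bg$ does not meet $L$, then $\xi\equiv0$.
\end{lemma}

\begin{proof}
\emph{Step 1: dilating $\xi$.} Let $\Gamma$ be the $(s,q)$-block of $\hat g$, and put $\mathbf A=d\varphi\circ\Gamma^{-1}$ and $P=(P_s,P_q)$. Consider times in $L$ with $\omega_0\ne0$. There $|\xi|\lesssim r^2/R\lesssim r$, and \eqref{eq:n} gives
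\[
P=\Gamma(\dot s,\dot q)+\delta^2O(|\dot\xi|+n).
\]
At times in $L$ with $\omega_0\ne1$ we have $|\dot\varphi|\lesssim\sqrt r\le n$. Therefore, at all times,
\[
V:=\dot u-\omega_0\mathbf AP=\dot\xi+O(\delta^2|\dot\xi|+n).
\]
By \eqref{eq:u} and \eqref{eq:sym},
\be\label{eq:virial}
\frac d{dt}\big(\delta^2\la Y,V\ra-\lambda z\big)
=\delta^2\Big(\la\dot Y,V\ra+\tfrac12\kappa\bb\la Y,\nabla h\ra-\Big\la Y,\frac d{dt}(\omega_0\mathbf AP)\Big\ra\Big).
\ee
By \eqref{eq:Ydot}, the first term in the bracket is at least $\frac1{20}|\dot\xi|^2-O(n^2)$. The second is $O(r\one)$; for $r=1$ this uses the compact support of $h$.

The third term is supported where $\bg\in L$ and $R\ge2r$. There $|Y|\lesssim r^2/R$, $|P|\lesssim1$ and $|\mathbf A|\lesssim\sqrt R$. Moreover, by Lemma \ref{lem:phi}, \eqref{eq:adot} and \eqref{eq:eps},
\[
\Big|\frac d{dt}(\omega_0\mathbf A)\Big|\lesssim1+\frac{|\dot q|}{\sqrt R},\qquad
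|\dot P|\lesssim1+\delta^2\frac{|\dot\xi|^2+n^2}R .
\]
Since $r^2R^{-3/2}|\dot q|\lesssim\sqrt r\,(r/R)|\dot q|\lesssim n^2$, the third term is $O(n^2+\delta^2|\dot\xi|^2)$.

The function differentiated in \eqref{eq:virial} vanishes at both ends. Hence
\be\label{eq:one}
\int|\dot\xi|^2\lesssim\int n^2 .
\ee
This proves the last assertion of the lemma.

\emph{Step 2: moving $q$.} We have $|\chi\psi|\lesssim\min\{R,r\}$. So $\chi\psi P_q$, extended by zero on $\Sigma$ and outside $L$, is a Lipschitz function of time. Its derivative is
\[
\chi\psi'\dot q\big(w^2\dot q+\delta^2\la\dot u,a_q\ra\big)+\dot\chi\psi P_q+\chi\psi\dot P_q .
\]
Use $|\dot u|\lesssim|\dot\xi|+|\dot q|+|q|$, the bound $\psi'q^2\le r^2$, and \eqref{eq:adot}. The derivative is then at least
\[
n^2-O\big(r\one+\delta^2|\dot\xi|^2+\delta^2n^2\big).
\]
Integrating,
\be\label{eq:two}
\int n^2\lesssim rT_L+\delta^2\int|\dot\xi|^2 .
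\ee

\emph{Step 3: moving $s$.} Let $p_s=P_s^\omega$ with $\omega=\omega_*(|s|/\delta r)$. Then $|p_s-\dot s|\lesssim\delta\one$. Where $\omega\ne1$, \eqref{eq:sym} and \eqref{eq:apriori} give $|\lambda f_s|\lesssim|s|^7r^{-2}\lesssim\delta$. Also $|\dot\omega a_s|\lesssim1$. By \eqref{eq:adot} and \eqref{eq:eps},
\be\label{eq:es}
|\varepsilon_s|\lesssim\delta\one+\frac\delta r(|\dot\xi|^2+n^2).
\ee
Now
\[
\frac d{dt}\big((s-\tfrac12)p_s\big)=\dot sp_s+(s-\tfrac12)\frac{w'}w(|\dbg|^2-\dot s^2)+(s-\tfrac12)\varepsilon_s .
\]
This is nonnegative outside $L$. On $L$ it is at least $c_0(1-e)-O(\delta+|\varepsilon_s|)$, for a constant $c_0>0$. The boundary terms are bounded, so
\be\label{eq:three}
rT_L\lesssim r+\delta\int(|\dot\xi|^2+n^2).
\ee
For small $\delta$, the inequalities \eqref{eq:one}, \eqref{eq:two} and \eqref{eq:three} give $T_L\lesssim1$ and $\int(|\dot\xi|^2+n^2)\lesssim r$. By \eqref{eq:es}, $\int(|e|+|\varepsilon_s|)\lesssim\delta$.

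\emph{Step 4: the momentum $p_q$.} Let $p_q=P_q^\omega$ with $\omega=\omega_*(R/\delta r)$. On the set $E=\{R\le3\delta r\}$ we have, by \eqref{eq:f} and \eqref{eq:apriori},
\[
|\lambda f_q|\lesssim|\lambda|\big(R|\xi|^2+\delta|\xi|D^2\big)\lesssim\delta/r .
\]
On the same set, $|\dot\omega|\lesssim n/\delta r$, $|\dot u|\lesssim|\dot\xi|+n$ and $p_q^2+q^2\lesssim|\dot\xi|^2+n^2$. By \eqref{eq:adot} and \eqref{eq:eps},
\[
|\varepsilon_q|\lesssim\frac\delta r\mathbf 1_E+\delta^2\one+\frac\delta r(|\dot\xi|^2+n^2).
\]
As $p_q$ and $q$ are bounded, $\int(p_q^2+q^2)|\varepsilon_q|\lesssim\delta$. All the conditions of Definition \ref{def:almost} hold.
\end{proof}

\subsection{Proof of Proposition \ref{prop:normal}}\label{sec:proof}
Suppose that $\xi\not\equiv0$. By Lemma \ref{lem:first}, Lemma \ref{lem:shape} applies. So $\bg$ stays in the band, $\dot s\gtrsim1$ on $L$, and
\be\label{eq:clock}
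1\lesssim\dot\vt^2+\delta^2|\dot\xi|^2\qquad\text{at all times.}
\ee
Put $\mathcal E=\delta^2\int|\dot\xi|^2$, so that $\mathcal E\lesssim\delta^2r$. We bound $\mathcal E$ from below and from above.

\emph{The cost of turning back.} Since $\int f\dot\vt=z(T)=0$ and $f\not\equiv0$, the function $\dot\vt$ vanishes at some time. By \eqref{eq:mu} and \eqref{eq:apriori}, the Lipschitz constant of $g_{\vt\vt}\dot\vt$ is $O(1/\delta r^2)$. By \eqref{eq:clock}, $\delta^2|\dot\xi|^2\gtrsim1$ on an interval of length $\gtrsim\delta r^2$. Thus
\be\label{eq:lower}
\mathcal E\gtrsim\delta r^2 .
\ee
In particular $r\lesssim\delta$, and so $|\lambda|=r^{-4}$.

Put $G=\lambda f$. From $\int G(\mu-G)/g_{\vt\vt}=0$ we get $\lambda\mu>0$. Replacing $\vt$ by $-\vt$ if necessary, we may assume $\lambda,\mu>0$. Then $0\le G\lesssim1$, and $|\xi|D$ is comparable to $r^2\sqrt G$. Let $W=\int G$.

\emph{The possible gain.} Let $U=\dot u-\omega_0\dot\varphi=\dot\xi+(1-\omega_0)\dot\varphi$. Then $|U-\dot\xi|\lesssim\sqrt r\,n$, so $\int|U-\dot\xi|^2\lesssim r^2$. By \eqref{eq:u} and \eqref{eq:theta},
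\be\label{eq:fine}
\frac d{dt}\,\delta^2\la\xi,U\ra=\delta^2\la\dot\xi,U\ra+\theta G\dot\vt+\mathcal R,
\ee
where
\[
\mathcal R=\tfrac12\delta^2\kappa\bb\la\xi,\nabla h\ra-\delta^2\Big\la\xi,\frac d{dt}(\omega_0\dot\varphi)\Big\ra .
\]
We claim that
\be\label{eq:R}
\int|\mathcal R|\lesssim\delta W+\delta^2r^2 .
\ee

The first term of $\mathcal R$ is $O(\delta^2s^4|\xi|\one)$. On $L$ we have $|\xi|\lesssim r^2s^{-14}\sqrt G$ and $|\xi|\lesssim rG^{1/4}$. By Young's inequality this term is
\[
\lesssim\delta G+\delta^2\min\{r^4s^{-20},\ r^{4/3}|s|^{16/3}\}\one .
\]
Since $dt\lesssim ds$ on $L$, splitting at $|s|=r^{2/19}$ shows that the minimum has integral $O(r^2)$.

The second term is supported where $\bg\in L$ and $R\ge2r$. By \eqref{eq:s} and \eqref{eq:q}, $|\ddot s|+|\ddot q|\lesssim1+\lambda|\xi|D^2$ there. With Lemma \ref{lem:phi} and $|\xi|\lesssim r^2\sqrt G/R$, this term is
\[
\lesssim\delta^2G+\delta^2\frac{r^2\sqrt G}R\Big(1+\frac{|\dot q|}{\sqrt R}\Big)
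\lesssim\delta G+\delta^3\Big(\frac{r^4}{R^2}+\frac{r^4\dot q^2}{R^3}\Big)
\lesssim\delta G+\delta^3(r^2\one+rn^2).
\]
Lemma \ref{lem:first} now gives \eqref{eq:R}.

Next we bound $W$. Multiply \eqref{eq:fine} by $\mu-G=g_{\vt\vt}\dot\vt$ and integrate by parts. By \eqref{eq:f}, $|\xi||\dot G|\lesssim G(|\dot\xi|+1)$, and hence $\delta^2|\dot G||\xi||U|\lesssim\delta^2|\dot\xi|^2+\delta^2G$. We obtain
\[
\int G\dot\vt^2\lesssim\mathcal E+\delta W+\delta^2r^2 .
\]
By \eqref{eq:clock}, $W\lesssim\int G\dot\vt^2+\mathcal E$. Therefore
\be\label{eq:W}
W\lesssim\mathcal E+\delta^2r^2\lesssim\delta^2r .
\ee
Let $\xi_*=\max|\xi|$. As $|\dot\xi|\lesssim1/\delta$, we have $|\xi|\ge\xi_*/2$ for a time $\gtrsim\delta\xi_*$. So $W\gtrsim\delta\xi_*^5/r^4$, and \eqref{eq:W} gives $\xi_*\lesssim\delta^{1/5}r$.

Finally we integrate \eqref{eq:fine} itself. Since $\int G\dot\vt=0$,
\[
\tfrac12\mathcal E\le\int(2-\theta)G\dot\vt+O(\delta W+\delta^2r^2).
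\]
Where $\dot\vt\ge0$ the integrand is at most $O(\delta G)$, because $\theta\ge2-O(\delta)$. Where $\dot\vt<0$ we have $|\dot\vt|\lesssim G-\mu\lesssim\sqrt G$. There the integrand is
\[
\lesssim G\,\frac{|\xi|}D\sqrt G\lesssim G\,\frac{|\xi|^2}{r^2}\lesssim\delta^{2/5}G .
\]
Thus $\mathcal E\lesssim\delta^{2/5}W+\delta^2r^2$, and \eqref{eq:W} yields $\mathcal E\lesssim\delta^2r^2$. For small $\delta$ this contradicts \eqref{eq:lower}. Hence $\xi\equiv0$, and then $z\equiv0$. \qed

\section{Singular curves: geodesics in $K$}\label{sec:K}

\begin{lemma}\label{lem:inK}
Every geodesic $\gamma$ from $x$ to $y$ lies in $K\times\{0\}$, and $\bg$ is locally minimizing for $\hat g$.
\end{lemma}

\begin{proof}
For normal geodesics the first assertion is Proposition \ref{prop:normal}. Let $\gamma$ be singular. Then the first variation of $z(T)=\int f\beta(\dot\gamma)$ vanishes, that is, $d(f\beta)(\dot\gamma,\cdot)=0$ almost everywhere. Evaluating on $\partial_\vt$ shows that $f\beta_0$ is constant along $\gamma$, hence zero.

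So, on a maximal time interval where $f>0$, the curve stays over a pole of $S^2$. The fiber $\R_s\times\C$ over a pole is Euclidean, and $z$ is constant along the lift of any curve in it. A locally minimizing curve in this fiber is a straight segment. But $u=0$ at both ends of the interval, so $u\equiv0$ on it. This contradicts $f>0$.

The second assertion holds because every curve in $K\times\{0\}$ is horizontal.
\end{proof}

\begin{prop}\label{prop:K}
There is at most one unit speed curve $\bg$ from $\bar x$ to $\bar y$ that is locally minimizing for $\hat g$. It lies in $\{q=0\}$, and $\bb(\dbg)<0$ while $\bg\in L$.
\end{prop}

\begin{proof}
\emph{Step 1: short and long curves.} Since $\hat g$ is $C^1$, the curve $\bg$ is $C^2$ and solves the geodesic equation. Thus \eqref{eq:almost} holds with $p_s=\dot s$, $p_q=w^2\dot q$ and $e,\varepsilon_s,\varepsilon_q=O(\delta^2\one)$. Then $\frac d{dt}((s-\frac12)\dot s)\gtrsim\one$, so $T_L\lesssim1$ and $\bg$ is an almost geodesic. It meets $L$. Otherwise it would be a $g_B$-geodesic, its projection to $S^2$ would run along the equator, and it would cross $\Sigma$.

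By Lemma \ref{lem:shape}(c), $w^2|\dot\vt|\approx\nu$, so $\vt$ is monotone. We measure $\vt$ in the direction of motion. The total angle swept is an odd multiple of $\pi/2$. By Lemma \ref{lem:shape} and \eqref{eq:angles}, one of the following holds:
\begin{itemize}
\item[(S)] the total angle is $\pi/2$ and $\nu<0.8$;
\item[(L)] the total angle is at least $3\pi/2$ and $\nu>0.9$.
\end{itemize}
In the slab $|s|\le\sigma$ we have $\bb(\dbg)\approx(23\nu^2-16)/16$. This is negative in case (S) and positive in case (L).

\emph{Step 2: the equation for the latitude.} Let $Z=\tan q$, as a function of $\vt$. Let $[\vt_1,\vt_2]$ be the interval corresponding to the slab, and let $s=0$ at $\vt_0$. Outside this interval $Z''+Z=0$. So $Z$ is a multiple of $\sin\vt$ before it, and of $\cos\vt$ after it.

Inside the interval, and for $\vt\ne\vt_0$, the geodesic equations of \eqref{eq:ghat} are
\begin{align*}
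\tfrac d{dt}(w^2\dot q)+w^2\sin q\cos q\,\dot\vt^2&=-\delta^2\la\varphi_q,\ddot\varphi\ra+\tfrac12\delta^2\bb(\dbg)\,\partial_q(\kappa\im\varphi),\\
\tfrac d{dt}(w^2\cos^2q\,\dot\vt)&=O(\delta^2).
\end{align*}
The acceleration is bounded. Expanding $\ddot\varphi$ and using Lemma \ref{lem:phi}, we get $\la\varphi_q,\ddot\varphi\ra=O(|q|+|\dot q|)$. Where $\chi\ne1$, $\partial_q(\kappa\im\varphi)=O(|q|)$. Where $\chi=1$,
\be\label{eq:lens}
\kappa\im\varphi=-\frac{\delta s^{26}q^2}{q^2+s^{28}},\qquad
\partial_q(\kappa\im\varphi)=-\frac{2\delta s^{54}q}{(q^2+s^{28})^2}.
\ee
Since $Z'=\dot q/(\cos^2q\,\dot\vt)$, it follows that
\be\label{eq:Z}
Z''+(1+k)Z=\delta^2O(|Z|+|Z'|).
\ee
Here $k=k(\vt)$ vanishes outside $[\vt_1,\vt_2]$, and $|k|\lesssim\delta^3(\vt-\vt_0)^{-2}$. We have $k\le0$ in case (S) and $k\ge0$ in case (L). Also $k$ is bounded if $Z(\vt_0)\neq0$.

\emph{Step 3: $Z$ vanishes.} In case (S), multiply \eqref{eq:Z} by $Z$ and integrate over $[0,\pi/2]$. Since $Z$ vanishes at both ends, $\int Z^2\le\frac14\int Z'^2$. So $\int Z'^2\lesssim\delta^2\int Z'^2$, and $Z\equiv0$.

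In case (L) consider the symmetric form
\[
\mathfrak q(V,V_1)=\int_{\vt_1}^{\vt_2}\big(V'V_1'-(1+k)VV_1\big)+\cot\vt_1\,(VV_1)(\vt_1)+\tan\vt_2\,(VV_1)(\vt_2).
\]
By \eqref{eq:Z} and the form of $Z$ outside the interval, $|\mathfrak q(Z,V)|\lesssim\delta^2\|Z\|\|V\|$ for the test function $V$ used below. The norms are those of $H^1(\vt_1,\vt_2)$.

Now $\vt_1\approx\vt_2\approx\alpha(\nu)\in[0.58\pi,0.75\pi]$. Hence $\cot\vt_1$ and $\tan\vt_2$ are bounded by an absolute constant, and their sum is at most $-1$. Put $a=Z(\vt_0)$. As $k\ge0$, we have $\mathfrak q(a,a)\le-a^2$. The interval is short and $Z-a$ vanishes at $\vt_0$. So Hardy's inequality gives $\mathfrak q(Z-a,Z-a)\ge\frac12\int Z'^2$. Taking $V=Z-2a$, we find
\[
\tfrac12\int Z'^2+a^2\le\mathfrak q(Z-a,Z-a)-\mathfrak q(a,a)=\mathfrak q(Z,Z-2a)\lesssim\delta^2\Big(\int Z'^2+a^2\Big).
\]
Again $Z\equiv0$.

\emph{Step 4: case \textup{(L)} does not occur.} By Step 3, $\bg$ crosses $\Sigma$ at a time $t_0$. Take an arbitrarily short interval around $t_0$, and a bump function $\omega$ supported in it and equal to $1$ near $t_0$. Keep $s(t)$ and $\vt(t)$, and replace $q=0$ by $q=\epsilon\omega(t)$. By \eqref{eq:ghat}, \eqref{eq:lens} and Lemma \ref{lem:phi}, twice the energy changes by at most
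\[
C\epsilon^2-\delta^3\int\bb(\dbg)\frac{s^{26}q^2}{q^2+s^{28}}\,dt\le C\epsilon^2-c_1\epsilon^{27/14}.
\]
The constants $C,c_1>0$ do not depend on $\epsilon$; for the last inequality we kept only the times with $|s|\le\epsilon^{1/14}$. The change is negative for small $\epsilon$. So no arc around $t_0$ is minimizing, a contradiction.

We are left with case (S). On $\{q=0\}$ the metric $\hat g$ is $ds^2+w^2d\vt^2$. The curve has $\dot s>0$ and sweeps the angle $\pi/2$ in the positive direction. Its Clairaut constant is therefore the unique solution of $\Theta(\nu)=\pi/2$, and this determines it.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Serre's theorem}
Let $\Omega(S^2)$ be the space of $W^{1,2}$ paths on $S^2$ between the projections of $x$ and $y$. The projection $\Omega(y)\to\Omega(S^2)$ has a continuous right inverse: let $s$ run linearly from $s_0$ to $\frac12$, and put $u=\varphi$ and $z=0$.

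For $k\geq 1$, the group $H_k(\Omega(S^2);\mathbb Z)\simeq\mathbb Z$ is generated by the $k$-th Pontryagin power of a class of degree one \cite{BS}. This generator is represented by a map from the torus $T^k$. We denote its lift by $\Phi_k:T^k\to\Omega(y)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The right inverse gives (1). By completeness there is a length minimizer from $x$ to $y$, and it is a geodesic. By Lemma \ref{lem:inK} and Proposition \ref{prop:K} there is no other.

The minimizer lies in $K$, where $d(f\beta)=0$, so it is singular. Along it $u\equiv0$ and $\nabla_uf=0$, while $\kappa\,\bb(\dot\gamma)\nabla h\not\equiv0$. Thus \eqref{eq:u} fails for every $\lambda$, and the minimizer is not normal.
\end{proof}

\subsection{The Minimax principle}

\begin{proof}[Proof of Theorem \ref{thm:minmax}]
Let $E_0$ be the energy of the minimizer in Theorem \ref{thm:main}. The set of paths in $\Omega(S^2)$ with energy less than $4NE_0$ has the homotopy type of a finite-dimensional manifold \cite[\S16]{Mi}. Choose $k$ larger than its dimension, and put $E_1=\max J\circ\Phi_k$.

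By completeness, all horizontal curves from $x$ with energy at most $NE_1$ lie in the interior of $S^2\times[-\ell,\ell]^4$, for some $\ell$. Embed this set in $S^2\times T^4$, where $T^4=(\R/4\ell\mathbb Z)^4$.

Extend $g$ from $S^2\times[-\ell,\ell]^3$ to a metric on $S^2\times T^3$ that dominates half the round metric of the factor $S^2$. Extend $f\beta$ to a one-form $A$ such that $dA$ vanishes nowhere to infinite order. A generic extension has this property, by jet transversality. Then $\ker(dz-A)$ defines a subriemannian structure on $S^2\times T^4$. Its horizontal curves from $x$ of energy at most $NE_1$, and the geodesics among them, are those of $M$.

Take $\Phi=\Phi_k$, so that $c\le E_1$. If $\Psi\sim\Phi$, the projection of $\Psi$ to $\Omega(S^2)$ is nonzero in $H_k$. It therefore contains a path of energy at least $4NE_0$, and so $c\ge2NE_0$. Thus $[c/N,Nc]\subset(E_0,NE_1]$. By Theorem \ref{thm:main}, no geodesic from $x$ to $y$ has energy in this interval.
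\end{proof}

\begin{thebibliography}{99}

\bibitem{ABB} A. Agrachev, D. Barilari, U. Boscain, \emph{A Comprehensive Introduction to Sub-Riemannian Geometry}, Cambridge University Press, 2019.

\bibitem{ABL} A. Agrachev, F. Boarotto, A. Lerario, \emph{Homotopically invisible singular curves}, Calc. Var. Partial Differential Equations 56 (2017), 105.

\bibitem{BL} F. Boarotto, A. Lerario, \emph{Homotopy properties of endpoint maps and a theorem of Serre in subriemannian geometry}, arXiv:1502.07452.

\bibitem{BS} R. Bott, H. Samelson, \emph{On the Pontryagin product in spaces of paths}, Comment. Math. Helv. 27 (1953), 320--337.

\bibitem{CLN} N. Cavallucci, E. Le Donne, S. Nicolussi Golo, \emph{Carnot geodesics with H\"older controls}, arXiv:2610.38481.

\bibitem{CJ} Y. Chitour, F. Jean, R. Monti, L. Rifford, L. Sacchelli, M. Sigalotti, A. Socionovo, \emph{Not all sub-Riemannian minimizing geodesics are smooth}, arXiv:2501.18920.

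\bibitem{CJT} Y. Chitour, F. Jean, E. Tr\'elat, \emph{Genericity results for singular curves}, J. Differential Geom. 73 (2006), 45--73.

\bibitem{FR} A. Figalli, L. Rifford, \emph{Mass transportation on sub-Riemannian manifolds}, arXiv:0803.2917.

\bibitem{Gr} P. M. Gruber, \emph{A typical convex surface contains no closed geodesic!}, J. Reine Angew. Math. 416 (1991), 195--205.

\bibitem{LRT} A. Lerario, L. Rizzi, D. Tiberio, \emph{A sub-Riemannian endpoint map with no regular values}, arXiv:2609.05991.

\bibitem{LS} W. Liu, H. J. Sussmann, \emph{Shortest paths for sub-Riemannian metrics on rank-two distributions}, Mem. Amer. Math. Soc. 118 (1995), no. 564.

\bibitem{MR} T. Mietton, L. Rizzi, \emph{Branching geodesics in sub-Riemannian geometry}, arXiv:2002.12293.

\bibitem{Mi} J. Milnor, \emph{Morse Theory}, Princeton University Press, 1963.

\bibitem{Mo} R. Montgomery, \emph{Abnormal minimizers}, SIAM J. Control Optim. 32 (1994), 1605--1620.

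\bibitem{Serre} J.-P. Serre, \emph{Homologie singuli\`ere des espaces fibr\'es. Applications}, Ann. of Math. 54 (1951), 425--505.

\end{thebibliography}

\end{document}
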